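# Learning Nash Equilibria of Monotone Games in Time Polylogarithmic in the Number of Players

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies how the time needed to learn a Nash equilibrium grows with the number of players $N$ when feedback is noisy. Coarse correlated equilibria can be learned in $O(\log N)$ rounds. For Nash equilibria, the known bounds are polynomial in $N$, even in zero-sum polymatrix games, because they control the sum of all players' errors. We propose *Deviation-Fee Learning* (DFL), an uncoupled wrapper around arbitrary no-regret learners that charges each player for leaving a periodically updated anchor strategy. In every monotone game, DFL brings **every** player within $\varepsilon$ of a best response in a number of rounds polylogarithmic in $N$, without any smoothness constant. In zero-sum polymatrix games with $m$ actions, it needs only $O(m\varepsilon^{-2}\log^4(Nm/\varepsilon))$ payoff queries. For noisy payoffs, this is optimal up to the exponent of the logarithm. We also show that, with noisy gradients, Nash equilibria can require a logarithmic factor more rounds than coarse correlated equilibria.

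## 1. Introduction

This study concerns the number of rounds that many players need to reach an equilibrium of an unknown game (Hart & Mansour, 2010). We focus on monotone games, which include concave-convex games and zero-sum polymatrix games. Our target is the standard $\varepsilon$-Nash equilibrium, in which no single player can gain more than $\varepsilon$ by deviating.

For correlated notions of equilibrium, a large population is a minor obstacle. Regret is a property of each individual player, so a union bound shows that $O(\log N)$ rounds or payoff queries suffice (Goldberg & Roth, 2016). Nash equilibria of general games, by contrast, require exponentially many queries (Babichenko, 2016; Rubinstein, 2016). Zero-sum polymatrix games lie in between: the time averages of no-regret learners approach a Nash equilibrium (Daskalakis & Papadimitriou, 2009; Cai & Daskalakis, 2011).

However, that argument adds up the regrets of all players. Average regret $\delta$ yields only an $N\delta$-Nash equilibrium (MacQueen & Wright, 2023; Park et al., 2023), and the factor $N$ is real (Example 2.5). Under noise, average regret decays as $T^{-1/2}$, so this route takes about $N^2/\varepsilon^2$ rounds. With exact feedback, regularized methods converge linearly, which reduces the factor $N$ to a logarithm on networks of bounded degree (Ao et al., 2023). Noise destroys linear convergence, since every player contributes fresh variance in every round. To our knowledge, it has remained open whether any method avoids a polynomial dependence on $N$ under noisy or payoff feedback.

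We answer this question by making the error proportional to how much the players *move*, instead of to how many they are. Each player holds an anchor strategy and pays a fee that is linear in her displacement from it. A player whose potential gain is below the fee essentially stays put, however noisy her observations are. After each phase, the anchors are updated and the fee rises slightly. This halves the total gain in excess of the fee, so logarithmically many phases suffice.

Our contributions are threefold. First, we give a black-box reduction from no-regret learning to $\varepsilon$-Nash equilibrium in all monotone games, with polylogarithmic overhead (Theorem 4.1). Second, we find an $\varepsilon$-Nash equilibrium of any zero-sum polymatrix game from $O(m\varepsilon^{-2}\log^4(Nm/\varepsilon))$ plays, where each player sees only her own payoff (Theorem 4.6). Finally, we prove lower bounds of $\Omega(\log N)$ for exact payoffs, $\Omega(m\varepsilon^{-2}\log N)$ for noisy payoffs, and $\Omega(\varepsilon^{-2}\log N\log m)$ for noisy gradients when $m$ is large (Theorems 5.1 and 5.2). The dependence on $N$ is therefore polylogarithmic. We do not determine the exact power of the logarithm.

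## 2. Preliminaries

**Monotone games.** Player $i\in[N]$ has a compact convex strategy set $\mathcal X_i\subset\mathbb R^{d_i}$ and a payoff $v_i$ on $\mathcal X=\prod_i\mathcal X_i$. We assume that $V_i(x)=\nabla_{x_i}v_i(x)$ exists, is continuous, and is normalized by
$$|\langle V_i(x),y_i-z_i\rangle|\le1\qquad\text{for all }x\in\mathcal X,\ y_i,z_i\in\mathcal X_i.\tag{1}$$
The game is *monotone* if there are weights $w_i\ge1$ (Rosen, 1965) such that
$$\sum_i w_i\langle V_i(x)-V_i(y),x_i-y_i\rangle\le0\qquad\text{for all }x,y\in\mathcal X.\tag{2}$$
The players know only an upper bound $W\ge\sum_iw_i$. The usual definition has $w_i=1$ and $W=N$.

**Example 2.1 (Zero-Sum Polymatrix Games).** Each player has at most $m$ actions and receives $u_i(a)=\sum_{j\ne i}A^{ij}(a_i,a_j)\in[-\frac12,\frac12]$, where $\sum_iu_i(a)=0$ for every $a$ (Cai et al., 2016). The interaction graph is arbitrary and unknown. On mixed strategies, $V_i(x)=\sum_jA^{ij}x_j$ is linear and satisfies (1). The quadratic function $\sum_i\langle x_i,V_i(x)\rangle$ vanishes on $\mathcal X$. Differentiating it twice along a segment gives (2) with equality and $w_i=1$.

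**Example 2.2 (Zero-Sum Bayesian Games).** In a finite two-player zero-sum Bayesian game, regard each type as a player who receives her conditional expected payoff. By the same computation, (2) holds with weights proportional to the probabilities of the types. We may take $W=2/p_{\min}$, where $p_{\min}>0$ is the smallest such probability. An $\varepsilon$-Nash equilibrium is then $\varepsilon$-optimal for every type, however rare.

**Nash equilibrium and gap function.** We measure the incentive of the least satisfied player:
$$\mathrm{Gap}(x)=\max_{i\in[N]}\ \max_{y_i\in\mathcal X_i}\big(v_i(y_i,x_{-i})-v_i(x)\big).$$
A profile $x$ is an *$\varepsilon$-Nash equilibrium* if $\mathrm{Gap}(x)\le\varepsilon$.

**Problem setting.** We consider two feedback models. In both, the players output a profile after the last round.

Under *payoff feedback* in a finite game, a pure profile $a$ is played in each round. Player $i$ observes a number in $[-1,1]$ with conditional mean $u_i(a)$. When the observations are exact, a round is a *payoff query* (Fearnley et al., 2015).

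Under *gradient feedback*, the players choose $x^t\in\mathcal X$, and player $i$ observes $\hat g_i^t=V_i(x^t)+\xi_i^t$. Let $\mathcal F_t$ contain everything determined before the noise of round $t$.

**Assumption 2.3.** There is $\nu\ge1$ such that, for all $i$, all $\mathcal F_t$-measurable $y,z\in\mathcal X_i$ and all $|\theta|\le1/\nu$,
$$\mathbb E\big[\exp(\theta\langle\xi_i^t,y-z\rangle)\,\big|\,\mathcal F_t\big]\le\exp(\nu\theta^2).$$

The noise of different players may be arbitrarily correlated. On a simplex, centered noise with bounded entries and standard Gaussian noise both have $\nu=O(1)$.

**No-regret learners.** A learner on $\mathcal X_i$ proposes $z^t\in\mathcal X_i$ and then observes $\hat g^t=g^t+\xi^t$. Here $z^t$ and $g^t$ are $\mathcal F_t$-measurable, $g^t$ obeys the bound (1), and $\xi^t$ obeys Assumption 2.3. We call it an *$(n,\delta,\beta)$-learner* if, for every such sequence,
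$$\Pr\Big[\max_{y\in\mathcal X_i}\frac1n\sum_{t=1}^n\langle g^t,y-z^t\rangle>\delta\Big]\le\beta .$$
The following guarantee for Hedge (Freund & Schapire, 1997) is standard. Appendix A proves it for our noise model.

**Lemma 2.4.** *Let $\delta,\beta\in(0,1)$. On a simplex with at most $m$ vertices, Hedge is an $(n,\delta,\beta)$-learner for every $n\ge32\nu\delta^{-2}\ln(m/\beta)$. On any compact convex subset of $\mathbb R^d$, Hedge over a finite net is such a learner for every $n\ge128\nu\delta^{-2}\big(d\ln(1+4/\delta)+\ln(1/\beta)\big)$.*

Small regret alone does not solve our problem, as the next example shows.

**Example 2.5 (Regret Accumulates Along a Path).** Let $N\ge3$ players choose $s_i\in\{\pm1\}$ and receive $s_i(s_{i-1}-s_{i+1})/4$, where $s_0=s_{N+1}=0$. In addition, player $1$ pays $s_N/8$ to player $N$. This is a zero-sum polymatrix game. Draw $s$ from a Markov chain with uniform marginals and $\mathbb E[s_is_{i+1}]=i/(N-1)$. Every player $i<N$ has regret $1/(4(N-1))$, and player $N$ has negative regret. Yet at the product of the marginals, player $N$ can gain $1/8$.

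**Other notations.** We write $(u)_+=\max(u,0)$ and let $e_a$ be the $a$-th unit vector. We repeatedly use $e^u\le1+u+u^2$ for $|u|\le1$.

## 3. Deviation-Fee Learning

This section presents DFL (Algorithm 1). It has two components: a *deviation fee*, in lines 4–6, and an *anchor update*, in line 7. The players share a clock and the input parameters, and they do not communicate.

> **Algorithm 1: DFL for player $i$.**
>
> **Input:** number of phases $K$, phase length $n$, parameters $\delta,\beta,\nu$, learner $\mathcal A_i$, any $\sigma_i^0\in\mathcal X_i$. Set $\eta=\delta/(10\nu)$.
>
> 1. **for** $k=1,\dots,K$ **do**
> 2. &emsp;Set $\lambda\leftarrow(9k-2)\delta$, $\sigma_i\leftarrow\sigma_i^{k-1}$, $\omega\leftarrow\beta$, and restart $\mathcal A_i$.
> 3. &emsp;**for** $t=1,\dots,n$ **do**
> 4. &emsp;&emsp;Get $z_i^t$ from $\mathcal A_i$ and set $r_i^t\leftarrow\omega/(1+\omega)$.
> 5. &emsp;&emsp;Play $x_i^t=\sigma_i+r_i^t(z_i^t-\sigma_i)$, observe $\hat g_i^t$, and pass it to $\mathcal A_i$.
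> 6. &emsp;&emsp;Update $\omega\leftarrow\omega\exp\big(\eta(\langle\hat g_i^t,z_i^t-\sigma_i\rangle-\lambda)\big)$.
> 7. &emsp;Set $\sigma_i^k\leftarrow\frac1n\sum_{t=1}^nx_i^t$.
> 8. **return** $\sigma_i^K$.

### 3.1 Deviation Fee

We measure a displacement by the fraction of a strategy that must be replaced:
$$\rho_i(x,y)=\min\{r\in[0,1]:\ y=x+r(z-x)\text{ for some }z\in\mathcal X_i\},\qquad x,y\in\mathcal X_i .$$
Replacing a fraction $r$ and then a fraction $s$ replaces a fraction $1-(1-r)(1-s)\le r+s$. By convexity of $\mathcal X_i$,
$$\rho_i(x,y)\le\rho_i(x,x')+\rho_i(x',y).\tag{3}$$
The function $\rho_i$ is not symmetric, and we never need it to be.

Lines 4–6 run exponential weights on two options. The player can stay at the anchor for free, or follow $\mathcal A_i$ at a price $\lambda$. The initial odds $\beta$ of following are tiny. Her regret against the anchor is then almost zero, while her regret against any other strategy scales with its displacement.

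### 3.2 Anchor Update

At the end of a phase, the average play becomes the new anchor, and the fee rises by $9\delta$. The increase creates a margin: deviations that were marginal at the old fee are now strictly unprofitable. This margin bounds the total movement in the next phase, which in turn bounds the error that noise can cause in that phase.

## 4. Convergence Rates

Throughout this section, the accuracy $\varepsilon$ and the failure probability $p$ lie in $(0,1)$, and
$$K=\Big\lceil\log_2\frac{112\,W}{p\,\varepsilon^2}\Big\rceil,\qquad\delta=\frac{\varepsilon}{18K},\qquad\beta=2^{-K}.\tag{4}$$

### 4.1 Gradient Feedback Setting

**Theorem 4.1.** *Consider a game satisfying (1) and (2), with feedback satisfying Assumption 2.3. Suppose that $n\ge25\nu\delta^{-2}\ln(1/\beta)$ and that every $\mathcal A_i$ is an $(n,\delta,\beta)$-learner. Then, after $Kn$ rounds of DFL, $\sigma^K$ is an $\varepsilon$-Nash equilibrium with probability at least $1-p$.*

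Inserting Lemma 2.4, and noting that $\ln(1/\delta)=O(K)$, gives explicit rates.

**Corollary 4.2.** *The number of rounds is $O(\nu\varepsilon^{-2}K^3(K+\log m))$ when the strategy sets are simplices with at most $m$ vertices. It is $O(\nu d\,\varepsilon^{-2}K^4)$ when they are arbitrary compact convex sets with $d_i\le d$.*

The number of players and the weights enter only through $K=O(\log(W/(p\varepsilon)))$. Neither a Lipschitz constant of $V$ nor the degree of the network appears.

### 4.2 Proof Sketch of Theorem 4.1

The proof rests on three lemmas, which are proved in Appendix A.

**(1) A potential that controls every player.** For a level $\ell\ge0$, define the total gain in excess of the fee:
$$\Phi_\ell(x)=\sup_{y\in\mathcal X}\sum_iw_i\Big(\langle V_i(y),y_i-x_i\rangle-\ell\,\rho_i(x_i,y_i)\Big).$$
We have $0\le\Phi_\ell\le W$. Writing $y_i=x_i+r_i(z_i-x_i)$ and maximizing over $(r,z)$ shows that $\Phi_\ell$ is continuous. The level $\ell$ is an allowance for each player separately, so it is never multiplied by $N$.

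**Lemma 4.3.** *For all $x\in\mathcal X$ and $\ell\ge0$, $\ \mathrm{Gap}(x)\le\ell+2\sqrt{\Phi_\ell(x)}$.*

**(2) Regret proportional to movement.** Fix a phase with anchor $\sigma$ and fee $\lambda$, and let $\mathbb E$ be conditional on its start. Define
$$B_i=\max_{y\in\mathcal X_i}\frac1n\sum_t\langle V_i(x^t),y-\sigma_i\rangle,\qquad P_i=\frac1n\sum_t\langle V_i(x^t),x_i^t-\sigma_i\rangle,\qquad\bar r_i=\frac1n\sum_tr_i^t .$$
These are the best possible gain over the anchor, the realized gain, and the average movement.

**Lemma 4.4.** *In the setting of Theorem 4.1, every player satisfies*
$$\mathbb E(B_i-\lambda-2\delta)_+\le2\beta+\mathbb E\big[P_i-(\lambda-\delta)\bar r_i\big].$$

The only additive error is $2\beta$, which is small enough to be summed over all players.

**(3) Contraction of the potential.** Monotonicity turns these individual bounds into a joint one.

**Lemma 4.5.** *In the setting of Theorem 4.1, for every $k\in[K]$,*
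$$\mathbb E\big[\Phi_{9k\delta}(\sigma^k)\big]\le\tfrac12\,\mathbb E\big[\Phi_{9(k-1)\delta}(\sigma^{k-1})\big]+3\beta W .$$

Since $9K\delta=\varepsilon/2$, iterating Lemma 4.5 gives
$$\mathbb E[\Phi_{\varepsilon/2}(\sigma^K)]\le2^{-K}W+6\beta W=7W2^{-K}\le p\,\varepsilon^2/16 .$$
By Markov's inequality, $\Phi_{\varepsilon/2}(\sigma^K)\le\varepsilon^2/16$ with probability at least $1-p$. Lemma 4.3 then gives $\mathrm{Gap}(\sigma^K)\le\varepsilon$. ∎

Lemma 4.4 uses neither monotonicity nor the behavior of the other players. It gives $\mathbb E[B_i-P_i]\le\lambda+2\delta+2\beta\le\varepsilon$. Thus a player running DFL has expected average regret at most $\varepsilon$ in every phase, even against adversarial opponents.

### 4.3 Payoff Feedback Setting

Next, we turn to zero-sum polymatrix games in which each player observes only her own, possibly noisy, payoff.

**Theorem 4.6.** *In every game of Example 2.1, there are uncoupled dynamics that output an $\varepsilon$-Nash equilibrium with probability at least $1-p$ after*
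$$O\!\left(\frac{m}{\varepsilon^2}\,\log^3\frac{N}{p\varepsilon}\,\log\frac{Nm}{p\varepsilon}\right)$$
*rounds of payoff feedback. In particular, this many payoff queries suffice.*

### 4.4 Proof Sketch of Theorem 4.6

We simulate one round of gradient feedback with two plays. Let $\pi_i$ be the uniform strategy and $\tilde x_i=(x_i^t+\pi_i)/2$. First, the players independently draw $a_i\sim\tilde x_i$ and observe $U_i$. Second, they independently draw $a_i'\sim\pi_i$ and observe $U_i'$. Player $i$ sets
$$\hat g_i^t=\frac{2U_i}{\tilde x_i(a_i)}\,e_{a_i}-\frac{U_i'}{\pi_i(a_i')}\,e_{a_i'}.\tag{5}$$
Because $V_i$ is linear, the second play cancels the bias caused by exploration.

**Lemma 4.7.** *The estimator (5) satisfies Assumption 2.3 with $\nu=36m$.*

The theorem follows from Corollary 4.2 with $W=N$. ∎

## 5. Lower Bounds

The bounds in this section hold for all randomized centralized algorithms that see every player's feedback. They already apply to the games of Example 2.1. We say that an algorithm *succeeds* if it outputs an $\varepsilon$-Nash equilibrium with probability at least $1/2$ on every instance. The proofs are in Appendix B.

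### 5.1 Payoff Feedback Setting

**Theorem 5.1.** *Let $N\ge8$.*

*(a) With exact payoffs, $m=2$ and $\varepsilon<1/4$, a successful algorithm needs more than $\lfloor\frac12\log_2(N/8)\rfloor$ queries.*

*(b) With noisy payoffs, $m\ge2$ and $\varepsilon\le1/6$, a successful algorithm needs more than $\frac{m}{18\varepsilon^2}\ln\frac{\lfloor N/2\rfloor}{4}$ rounds.*

Hence, for noisy payoffs, Theorem 4.6 is optimal in $m$, $\varepsilon$ and $N$ simultaneously, up to logarithmic factors.

### 5.2 Gradient Feedback Setting

By Lemma 2.4 and a union bound, an $\varepsilon$-coarse correlated equilibrium can be learned in $O(\nu\varepsilon^{-2}\log(Nm))$ rounds. Nash equilibria are strictly harder, so some overhead in Theorem 4.1 is unavoidable.

**Theorem 5.2.** *Let $N\ge16$, $\varepsilon\le1/16$ and $m\ge(\log_2N)^{16}\varepsilon^{-8}$. Under Assumption 2.3 with $\nu=2$, a successful algorithm needs at least*
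$$\big(\lfloor\log_4N\rfloor-1\big)\Big\lfloor\frac{\ln m}{128\,\varepsilon^2}\Big\rfloor$$
*rounds of gradient feedback.*

The instance has $\Theta(\log N)$ levels of players, whose hidden best actions can only be discovered one after another. Players on the same level share their noise, which Assumption 2.3 permits. For $m=N$ and fixed $\varepsilon$, the optimal number of rounds thus lies between $\Omega(\log^2N)$ and $O(\log^4N)$.

## 6. Related Literature

The tractability of zero-sum polymatrix games goes back to Daskalakis & Papadimitriou (2009), Cai & Daskalakis (2011) and Cai et al. (2016). Finite-time guarantees from payoff feedback were given by Faizal et al. (2024) and Cai et al. (2025). Both control the sum of the players' gaps, and so incur a polynomial dependence on $N$. The latter work also uses linearity to recover feedback at a profile that was not played, as we do in (5). Closest to our goal is Ao et al. (2023), who bound the maximum individual gap with only logarithmic dependence on $N$. Their bound requires exact expected payoff vectors and grows with the maximum degree. In the query model, Goldberg et al. (2019) achieve logarithmic complexity at a fixed constant accuracy, in games where each player's influence on the others is $O(1/N)$.

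Perturbing payoffs toward an anchor that is periodically reset is a technique of Perolat et al. (2021), for which Abe et al. (2024) proved rates in monotone games with noise. Penalties that strengthen from phase to phase appear in recursive regularization (Allen-Zhu, 2018; Chen & Luo, 2024; Ji et al., 2026), which attains nearly optimal dependence on $\varepsilon$. Kim & Alacaoglu (2026) give recent anytime guarantees. These works use strongly convex penalties, and their bounds under noise involve the total variance of all players. DFL resets its anchors in the same manner, but its penalty has a kink at the anchor, which keeps that variance out of the bound.

Finally, learners with almost no regret to a default strategy are due to Even-Dar et al. (2008); see also Sani et al. (2014). The separation of a move into a magnitude and a direction appears in Cutkosky & Orabona (2018). Lemma 4.4 is a noisy variant of these ideas. The potential $\Phi_\ell$ combines the Minty gap with a penalty in the style of Ekeland (1974). Theorem 5.1(b) uses the usual change of measure for bandits (Mannor & Tsitsiklis, 2004), and Theorem 5.2 uses a chain that is revealed at random, as in Arjevani et al. (2023).

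## 7. Conclusion

This paper shows that every player in a monotone game can reach an approximate best response from noisy feedback in time polylogarithmic in the number of players. The exact power of the logarithm remains open, as does the optimal dependence on $\varepsilon$ for exact payoff queries. Our guarantee concerns the final anchor for a prescribed accuracy. Obtaining it for the strategies played in every round is another natural question.

## References

- Abe, K., Ariu, K., Sakamoto, M., Iwasaki, A. Adaptively perturbed mirror descent for learning in games. *ICML*, 2024.
- Allen-Zhu, Z. How to make the gradients small stochastically. *NeurIPS*, 2018.
- Ao, R., Cen, S., Chi, Y. Asynchronous gradient play in zero-sum multi-agent games. *ICLR*, 2023.
- Arjevani, Y., Carmon, Y., Duchi, J., Foster, D., Srebro, N., Woodworth, B. Lower bounds for non-convex stochastic optimization. *Math. Program.*, 2023.
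- Babichenko, Y. Query complexity of approximate Nash equilibria. *J. ACM*, 2016.
- Cai, Y., Candogan, O., Daskalakis, C., Papadimitriou, C. Zero-sum polymatrix games: a generalization of minmax. *Math. Oper. Res.*, 2016.
- Cai, Y., Daskalakis, C. On minmax theorems for multiplayer games. *SODA*, 2011.
- Cai, Y., Luo, H., Wei, C.-Y., Zheng, W. From average-iterate to last-iterate convergence in games: a reduction and its applications. *NeurIPS*, 2025.
- Chen, L., Luo, L. Near-optimal algorithms for making the gradient small in stochastic minimax optimization. *JMLR*, 2024.
- Cutkosky, A., Orabona, F. Black-box reductions for parameter-free online learning in Banach spaces. *COLT*, 2018.
- Daskalakis, C., Papadimitriou, C. On a network generalization of the minmax theorem. *ICALP*, 2009.
- Ekeland, I. On the variational principle. *J. Math. Anal. Appl.*, 1974.
- Even-Dar, E., Kearns, M., Mansour, Y., Wortman, J. Regret to the best vs. regret to the average. *Machine Learning*, 2008.
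- Faizal, F. Z., Ozdaglar, A., Wainwright, M. J. Finite-sample guarantees for learning dynamics in zero-sum polymatrix games. arXiv:2407.20128, 2024.
- Fearnley, J., Gairing, M., Goldberg, P., Savani, R. Learning equilibria of games via payoff queries. *JMLR*, 2015.
- Freund, Y., Schapire, R. A decision-theoretic generalization of on-line learning and an application to boosting. *JCSS*, 1997.
- Goldberg, P., Marmolejo-Cossío, F., Wu, Z. S. Logarithmic query complexity for approximate Nash computation in large games. *Theory Comput. Syst.*, 2019.
- Goldberg, P., Roth, A. Bounds for the query complexity of approximate equilibria. *ACM TEAC*, 2016.
- Hart, S., Mansour, Y. How long to equilibrium? *Games Econ. Behav.*, 2010.
- Ji, Y., Lan, G., Zhu, J. Computation of strong solutions to stochastic variational inequalities. arXiv:2609.04188, 2026.
- Kim, J.-H., Alacaoglu, A. Improving the last-iterate guarantees of anytime algorithms for stochastic monotone variational inequalities. arXiv:2609.15257, 2026.
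- MacQueen, R., Wright, J. R. Guarantees for self-play in multiplayer games via polymatrix decomposability. *NeurIPS*, 2023.
- Mannor, S., Tsitsiklis, J. The sample complexity of exploration in the multi-armed bandit problem. *JMLR*, 2004.
- Park, C., Zhang, K., Ozdaglar, A. Multi-player zero-sum Markov games with networked separable interactions. *NeurIPS*, 2023.
- Perolat, J., et al. From Poincaré recurrence to convergence in imperfect information games. *ICML*, 2021.
- Rosen, J. B. Existence and uniqueness of equilibrium points for concave N-person games. *Econometrica*, 1965.
- Rubinstein, A. Settling the complexity of computing approximate two-player Nash equilibria. *FOCS*, 2016.
- Sani, A., Neu, G., Lazaric, A. Exploiting easy data in online optimization. *NeurIPS*, 2014.

## Appendix A. Proofs for Sections 2 and 4

### A.1 Proof of Lemma 2.4

Let $Z\subset\mathcal X_i$ be finite and let $\gamma=\delta/(8\nu)$. Hedge proposes $z^t=\sum_{z\in Z}q^t(z)z$, where $q^t(z)\propto\exp(\gamma\sum_{s<t}\langle\hat g^s,z\rangle)$. Put
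$$S^t=\sum_{z\in Z}\exp\Big(\gamma\sum_{s\le t}\langle\hat g^s,z-z^s\rangle\Big).$$
Under $q^t$, the quantity $\langle g^t,z-z^t\rangle$ has mean zero and absolute value at most $1$. Hence
$$\mathbb E[S^t\mid\mathcal F_t]\le S^{t-1}e^{\nu\gamma^2}\sum_zq^t(z)e^{\gamma\langle g^t,z-z^t\rangle}\le S^{t-1}e^{\nu\gamma^2}(1+\gamma^2)\le S^{t-1}e^{2\nu\gamma^2}.$$
Let $R(z)=\sum_t\langle g^t,z-z^t\rangle$. By the AM–GM inequality,
$$e^{\gamma R(z)/2}\le\tfrac12e^{\gamma\sum_t\langle\hat g^t,z-z^t\rangle}+\tfrac12e^{-\gamma\sum_t\langle\xi^t,z-z^t\rangle}.$$
The last exponential has expectation at most $e^{n\nu\gamma^2}$. Thus $\mathbb E\sum_ze^{\gamma R(z)/2}\le|Z|e^{2n\nu\gamma^2}$, and Markov's inequality gives
$$\Pr\Big[\max_{z\in Z}R(z)>n\delta\Big]\le|Z|\,e^{2n\nu\gamma^2-\gamma n\delta/2}=|Z|\,e^{-n\delta^2/(32\nu)}.$$

For a simplex, take $Z$ to be its vertex set. For a general set, use the norm whose unit ball is $\mathcal X_i-\mathcal X_i$, on the linear span of that set. Since $\mathcal X_i$ lies in a translate of the unit ball, it contains a $(\delta/2)$-net $Z$ of size at most $(1+4/\delta)^d$. By (1), replacing a comparator with its nearest net point changes the average regret by at most $\delta/2$. Apply the bound above with $\delta/2$ in place of $\delta$. ∎

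### A.2 Proof of Lemma 4.3

Fix $i$ and $z\in\mathcal X_i$. For $s\in[0,1]$, let $y(s)=(x_i+s(z-x_i),x_{-i})$ and $\varphi(s)=v_i(y(s))$. Then $\varphi'(s)=\langle V_i(y(s)),z-x_i\rangle\le1$.

Take $y=y(s)$ in the definition of $\Phi=\Phi_\ell(x)$. The terms with $j\ne i$ vanish, and $\rho_i(x_i,y_i(s))\le s$. Since $w_i\ge1$ and $\Phi\ge0$, we obtain $s(\varphi'(s)-\ell)\le\Phi$. Therefore, for $s>0$,
$$\varphi'(s)\le\ell+\min\{1,\Phi/s\}\le\ell+\sqrt{\Phi/s}.$$
Integrating over $[0,1]$ gives $v_i(z,x_{-i})-v_i(x)\le\ell+2\sqrt\Phi$. ∎

### A.3 Proof of Lemma 4.4

We drop the index $i$ and write $g^t=V_i(x^t)$. Define
$$h^t=\langle g^t,z^t-\sigma\rangle-\lambda,\qquad\zeta^t=\langle\xi^t,z^t-\sigma\rangle,\qquad H=\sum_th^t .$$
Since $0\le\lambda\le1$, we have $|h^t|\le2$. The odds evolve as $\omega^0=\beta$ and $\omega^t=\omega^{t-1}e^{\eta(h^t+\zeta^t)}$, and $r^t=\omega^{t-1}/(1+\omega^{t-1})$.

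First, we bound the final odds from above. We have
$$\ln\frac{1+\omega^t}{1+\omega^{t-1}}=\ln\Big(1+r^t\big(e^{\eta(h^t+\zeta^t)}-1\big)\Big)\le r^t\big(e^{\eta(h^t+\zeta^t)}-1\big).$$
Let $u=\eta h^t+\nu\eta^2$, so that $|u|\le3\eta\le1$. By Assumption 2.3 and $10\nu\eta=\delta$,
$$\mathbb E\big[e^{\eta(h^t+\zeta^t)}\mid\mathcal F_t\big]\le e^u\le1+\eta h^t+\nu\eta^2+9\eta^2\le1+\eta(h^t+\delta).$$
Moreover, $\frac1n\sum_tr^th^t=P-\lambda\bar r$. Summing over $t$ yields
$$\mathbb E\ln(1+\omega^n)\le\beta+\eta n\,\mathbb E\big[P-(\lambda-\delta)\bar r\big].\tag{6}$$

Next, we relate the final odds to $H$. Let $M=\exp(-\eta\sum_t\zeta^t-n\nu\eta^2)$, so that $\mathbb EM\le1$. By the definitions of $\omega^n$ and $M$,
$$\eta H=\ln\omega^n+\ln(\beta M)+2\ln(1/\beta)+n\nu\eta^2 .$$
Here $n\nu\eta^2=0.1\,\eta n\delta$. The assumption on $n$ gives $\eta n\delta\ge2.5\ln(1/\beta)$, so $2\ln(1/\beta)\le0.8\,\eta n\delta$. Consequently,
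$$\eta(H-n\delta)_+\le\ln(1+\omega^n)+\beta M .$$
Take expectations, apply (6), and divide by $\eta n$. Since $\beta,\delta\le1/2$, we have $\eta n\ge2$, and so
$$\mathbb E(H/n-\delta)_+\le\beta+\mathbb E\big[P-(\lambda-\delta)\bar r\big].\tag{7}$$

Finally, let $R=\max_y\frac1n\sum_t\langle g^t,y-z^t\rangle$ be the average regret of $\mathcal A_i$. It is at most $1$, and it exceeds $\delta$ with probability at most $\beta$. Thus $\mathbb E(R-\delta)_+\le\beta$. Since $B-\lambda=R+H/n$,
$$(B-\lambda-2\delta)_+\le(R-\delta)_++(H/n-\delta)_+ .$$
Combining this with (7) proves the lemma. ∎

### A.4 Proof of Lemma 4.5

Condition on the start of phase $k$. Write $\sigma=\sigma^{k-1}$, $\sigma^+=\sigma^k$ and $\ell=9(k-1)\delta$. The fee is $\lambda=\ell+7\delta$, and the new level is $9k\delta=\lambda+2\delta$. Let $D=\sum_iw_i\bar r_i$.

First, we bound the total movement $D$. Take $y=x^t$ in the definition of $\Phi_\ell(\sigma)$, use $\rho_i(\sigma_i,x_i^t)\le r_i^t$, and average over $t$. This gives
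$$\sum_iw_iP_i\le\Phi_\ell(\sigma)+\ell D .$$
The left side of Lemma 4.4 is nonnegative, so $(\lambda-\delta)\,\mathbb ED\le2\beta W+\mathbb E\sum_iw_iP_i$. As $\lambda-\delta-\ell=6\delta$, these two inequalities imply
$$6\delta\,\mathbb ED\le\Phi_\ell(\sigma)+2\beta W.\tag{8}$$

Next, we bound the new potential. Fix $y\in\mathcal X$. By (2), for every $t$,
$$\sum_iw_i\langle V_i(y),y_i-x_i^t\rangle\le\sum_iw_i\langle V_i(x^t),y_i-x_i^t\rangle .$$
Write $y_i-\sigma_i=\rho_i(\sigma_i,y_i)(z_i-\sigma_i)$ with $z_i\in\mathcal X_i$, and average over $t$:
$$\sum_iw_i\langle V_i(y),y_i-\sigma_i^+\rangle\le\sum_iw_i\big(\rho_i(\sigma_i,y_i)B_i-P_i\big).$$
We have $\sigma_i^+=\sigma_i+\bar r_i(\bar z_i-\sigma_i)$, where $\bar z_i=\sum_tr_i^tz_i^t/\sum_tr_i^t\in\mathcal X_i$. Hence $\rho_i(\sigma_i,\sigma_i^+)\le\bar r_i$. By (3) and $\rho_i\le1$,
$$\rho_i(\sigma_i,y_i)B_i\le(\lambda+2\delta)\big(\bar r_i+\rho_i(\sigma_i^+,y_i)\big)+(B_i-\lambda-2\delta)_+ .$$
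Move the terms $\rho_i(\sigma_i^+,y_i)$ to the left and take the supremum over $y$. For every realization of the noise,
$$\Phi_{\lambda+2\delta}(\sigma^+)\le\sum_iw_i\Big((\lambda+2\delta)\bar r_i+(B_i-\lambda-2\delta)_+-P_i\Big).$$
Now take expectations and apply Lemma 4.4. The terms $P_i$ cancel, and (8) gives
$$\mathbb E\,\Phi_{\lambda+2\delta}(\sigma^+)\le3\delta\,\mathbb ED+2\beta W\le\tfrac12\Phi_\ell(\sigma)+3\beta W .$$
Averaging over the start of the phase completes the proof. ∎

### A.5 Proof of Lemma 4.7

By linearity, $\mathbb E[\hat g_i^t\mid\mathcal F_t]=2V_i(\tilde x)-V_i(\pi)=V_i(x^t)$.

Let $u=y-z$ be a difference of two mixed strategies, so that $|u(a)|\le1$ and $\sum_au(a)^2\le2$. Write $\langle\hat g_i^t,u\rangle=Y-Y'$, following the two terms of (5). Since $\tilde x_i(a)\ge1/(2m)$, conditionally on $\mathcal F_t$ we have
$$|Y|\le4m,\qquad\mathbb EY^2\le4\sum_a\frac{u(a)^2}{\tilde x_i(a)}\le16m,\qquad|Y'|\le m,\qquad\mathbb EY'^2\le2m .$$
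Thus $\langle\xi_i^t,u\rangle$ is centered, has absolute value at most $5m+1$, and has variance at most $2(16m+2m)=36m$. For $|\theta|\le1/(36m)$, its moment generating function is therefore at most $1+36m\theta^2\le e^{36m\theta^2}$. ∎

## Appendix B. Proofs for Section 5

### B.1 Proof of Theorem 5.1

Both parts use games made of $B$ disjoint blocks with independent hidden parameters. Any remaining players have zero payoffs. Each round queries every block once, and the answers of different blocks are conditionally independent. Under a fixed prior, it suffices to consider deterministic algorithms.

**Lemma B.1.** *If every $q$-round algorithm for a single block fails with probability at least $f$, then every $q$-round algorithm for $B$ blocks finds an $\varepsilon$-Nash equilibrium with probability at most $(1-f)^B$.*

*Proof.* Given any history, the posterior is the product of the single-block posteriors. We claim that the optimal conditional success probability is also the product of the single-block optima. This holds after round $q$, because success is an intersection of one event per block. If it holds after round $t+1$, then for any query in round $t+1$, the expected value factors over the blocks. Each factor is nonnegative and can be maximized separately, so the claim holds after round $t$. Backward induction completes the proof. ∎

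**Part (a).** Let $q=\lfloor\frac12\log_2(N/8)\rfloor$. Use $B=2^{q+2}$ blocks of $g=2^{q+1}$ players, with actions in $\{0,1\}$. A block hides a uniform ordered pair $(i,j)$ of distinct players and a uniform sign $s$. Set $u_i=-u_j=s(a_i-a_j)/2$, and give the other players zero payoffs.

Consider the $q$ queries that a single-block algorithm makes when all answers are zero. Group the players by the sequence of actions they are assigned. There are at most $2^q$ classes, with sizes $g_c$. The probability that $i$ and $j$ share a class is
$$\frac{\sum_cg_c^2-g}{g(g-1)}\ge2^{-q}-\frac1g=2^{-q-1}.$$
In that event all answers are zero, so the output does not depend on $s$. For $\varepsilon<1/4$, player $i$ must put probability above $1/2$ on her dominant action, which is determined by $s$. The output is therefore wrong for at least one sign. Hence $f\ge2^{-q-2}=1/B$, and Lemma B.1 bounds the success probability by $1/e$.

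**Part (b).** Use $B=\lfloor N/2\rfloor$ blocks of two players. A block hides a uniform $b\in[m]$, and $u_1=-u_2=3\varepsilon\,\mathbf 1[a_1=b]$. The players observe $U$ and $-U$, where $U\in\{\pm1\}$ has mean $u_1$. Success requires $x_1(b)\ge2/3$.

Let $\mathbb P$ be the joint law of $b$ and a $q$-round transcript. Let $\mathbb P_0$ be the same law when every $U$ is a fair sign. Under $\mathbb P_0$, the transcript is independent of $b$. The algorithm then fails with probability at least $1/2$, and it plays $b$ an expected $q/m$ times. By the chain rule,
$$\mathrm{KL}(\mathbb P_0\|\mathbb P)=-\frac q{2m}\ln(1-9\varepsilon^2)\le\frac{9\varepsilon^2q}m .$$
By data processing, the failure probability $f$ under $\mathbb P$ satisfies $\frac12\ln(1/f)-\ln2\le9\varepsilon^2q/m$. If $q\le\frac m{18\varepsilon^2}\ln\frac B4$, then $f\ge1/B$. Lemma B.1 again bounds the success probability by $1/e$. ∎

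### B.2 Proof of Theorem 5.2

Let $J=\lfloor\log_4N\rfloor-1$, $\alpha=8\varepsilon\le1/2$ and $n=\lfloor\ln m/(2\alpha^2)\rfloor$. We show that no algorithm with fewer than $Jn$ rounds succeeds.

**(1) The game.** Level $k\in\{0,\dots,J\}$ has $4^{J-k}$ players, and any remaining players have zero payoffs. Level-$0$ players have a single action $b_0$. The other levels have $m$ actions, and $b_1,\dots,b_J\in[m]$ are independent, uniform and hidden. Let $y_k$ be the fraction of level $k$ that plays $b_k$, with $y_{-1}=y_{J+1}=0$. A player $i$ on level $k$ receives
$$u_i=\alpha\,\mathbf 1[a_i=b_k]\,\big(y_{k-1}-y_{k+1}/4\big)\in[-\tfrac12,\tfrac12].$$
This is a polymatrix game. The total payoff of level $k$ is $\alpha(4^{J-k}y_ky_{k-1}-4^{J-k-1}y_{k+1}y_k)$, which telescopes to zero over $k$.

Let $\bar x_k$ be the average mixed strategy on level $k$. Put $p_k=\bar x_k(b_k)$, so that $p_0=1$, and put $p_{J+1}=0$. If $p_{k-1}\ge3/4$, then $b_k$ beats every other action on level $k$ by at least $\alpha/2=4\varepsilon$. In an $\varepsilon$-Nash equilibrium this forces $p_k\ge3/4$. By induction, every such equilibrium has $p_J\ge3/4$.

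**(2) The feedback.** In each round, draw $c_k\sim\bar x_k$ independently for each level. Set $I_k=\mathbf 1[c_k=b_k]$, with $I_{-1}=I_{J+1}=0$. All players on level $k$ observe
$$\hat g_k=\alpha\,(I_{k-1}-I_{k+1}/4)\,e_{b_k}+\zeta_k,$$
where the $\zeta_k$ are fresh independent standard Gaussian vectors. This feedback is unbiased. Along a difference of two mixed strategies, its noise is the sum of two independent terms: a centered variable with range at most $1$, and a Gaussian with variance at most $2$. By Hoeffding's lemma, Assumption 2.3 holds with $\nu=2$.

Suppose that a successful algorithm uses fewer than $Jn$ rounds. Let it query its output in all remaining rounds up to $Jn$. For $k\ge1$, let $\tau_k$ be the first round in which $I_j=1$ for some $j\ge k$, and let $\tau_0=0$. By step (1), $\Pr[\tau_J\le Jn]\ge\frac12\cdot\frac34=\frac38$. The times $\tau_k$ are nondecreasing in $k$. Therefore, if $\tau_J\le Jn$, at least one of the events
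$$E_k=\{\tau_k\le\min(\tau_{k-1}+n,\,Jn)\},\qquad k\in[J],$$
occurs. It remains to show that these events are unlikely.

**(3) Each level is slow.** Fix $k$. Define an experiment $\mathbb Q$ by changing the feedback in two ways:

- Replace $I_j$ with $0$ for all $j\ge k$.
- Replace the feedback of level $k$ with $\alpha S^te_{b_k}+\zeta_k^t$. Here $S^t=I_{k-1}^t\mathbf 1[t<t_0+n]$, and $t_0$ is the first round with $I_{k-1}=1$.

Note that $\sum_tS^t\le n$. Let $G$ be the event that $c_j^t=b_j$ for some $j\ge k$ and $t\le Jn$.

Run $\mathbb Q$ and the true experiment with the same randomness. On $E_k$, they give the same feedback in every round $t<\tau_k$. Indeed, in such a round $I_j^t=0$ for all $j\ge k$, and $t<\tau_{k-1}+n\le t_0+n$. The queries and draws therefore agree through round $\tau_k$, and $\Pr[E_k]\le\mathbb Q(G)$.

Let $\mathbb Q_0$ be $\mathbb Q$ with the signal $\alpha S^te_{b_k}$ removed. Under $\mathbb Q_0$, all queries and draws are independent of $b_k,\dots,b_J$. A union bound gives $\mathbb Q_0(G)\le J^2n/m$. The likelihood ratio of $\mathbb Q$ to $\mathbb Q_0$ is
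$$\Lambda=\exp\Big(\sum_tS^t\big(\alpha\,\hat g_k^t(b_k)-\alpha^2/2\big)\Big).$$
Each $S^t$ is determined before $\zeta_k^t$ is drawn, so $\exp\big(\sum_tS^t(2\alpha\,\hat g_k^t(b_k)-2\alpha^2)\big)$ has mean one under $\mathbb Q_0$. Thus $\mathbb E_{\mathbb Q_0}\Lambda^2\le e^{\alpha^2n}\le\sqrt m$. By the Cauchy–Schwarz inequality,
$$\Pr[E_k]\le\mathbb Q(G)\le J\sqrt n\,m^{-1/4}.$$

Finally, $\ln m\le4m^{1/4}$ gives $n\le m^{1/4}/(32\varepsilon^2)$, and the hypothesis on $m$ gives $m^{1/8}\ge J^2/\varepsilon$. Hence
$$\sum_{k=1}^J\Pr[E_k]\le J^2\sqrt n\,m^{-1/4}\le\frac{J^2}{5\varepsilon\,m^{1/8}}\le\frac15<\frac38 ,$$
which contradicts step (2). ∎
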